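\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Prs}{\Pr\nolimits^{*}}

\title{Simulating Uniform Hashing up to Isomorphism\\ in Sublinear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $n$ keys and $d$ hash functions define a $d$-partite hypergraph, and
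many data structures are analyzed by assuming that this hypergraph is fully
random. We show that below the threshold for a giant component the assumption
can be made true, up to isomorphism, in sublinear space. We give a hash class
with constant evaluation time, stored in $O(n^{\beta})$ words for a constant
$\beta<1$, under which the isomorphism type of the hypergraph is within total
variation distance $n^{-K}$ of the fully random one, for any constant $K$. Thus
every isomorphism-invariant result on the random hypergraph carries over,
however it was proved. Above the threshold, $\Omega(n\log n)$ bits are
necessary.

This follows from a general theorem that holds at every load. Any statistic of
the hash table that reacts locally to rehashing one key can be simulated in
total variation, with a seed that exceeds the entropy of the statistic only by a
factor polynomial in the locality and in $\log n$. For example, a
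polylogarithmic seed reproduces the whole distribution of the insertion cost
histogram of cuckoo hashing and of linear probing.
\end{abstract}

\noindent\textbf{Key words.} Hashing, uniform hashing, cuckoo hashing, random
graphs, pseudorandom generators

\smallskip
\noindent\textbf{AMS subject classifications.} 68P05, 68R10, 68W20, 05C80

\section{Introduction}

Let $S$ be a set of $n$ keys from a universe $U$, and let $h=(h_1,\dots,h_d)$
map $U$ to $[m]^d$. Take $d$ tables of $m$ cells each, and regard a key $x$ as
the hyperedge that contains cell $h_i(x)$ of table $i$, for $1\le i\le d$. The
resulting hypergraph $G(S,h)$ governs cuckoo hashing \cite{PR04,KMW09},
constructions of perfect hash functions \cite{BPZ13}, and parallel load
balancing. For fully random $h$ it is understood in great detail. For instance,
the failure probability of cuckoo hashing is known up to $O(1/m^2)$, and there
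are limit laws for the numbers of components of given sizes \cite{Kut06,DK12}.
But a fully random function takes $\Theta(n\log n)$ bits to store, even on $S$
alone, and one would like to keep such results with a shorter description.

There are three established ways to do without full randomness. The first is to
\emph{simulate} it, as Pagh and Pagh \cite{PP08} and Dietzfelbinger and Rink
\cite{DR09} do. Their functions are fully random on any fixed set $S$ with high
probability. Every result carries over, but the space is necessarily
$\Omega(n\log m)$ bits. The second is \emph{split-and-share} (see \cite{DR09}).
It needs sublinear space, but it replaces the data structure by many small ones
and so changes the hypergraph.

The third way is to fix a small hash class and to recover properties one at a
time. This has been done for classes of limited independence \cite{PR04,Sie04}
and for simple tabulation \cite{PT12}. Tornado tabulation \cite{BBKHT23} is
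fully random on a small selected set of keys, which suffices for the cost of a
single operation. The most systematic approach for graphs is that of Aum\"uller,
Dietzfelbinger, and Woelfel \cite{ADW16}. Their class $\mathcal Z$ has constant
evaluation time and uses $n^{\delta}$ space, and their framework transfers to it
upper bounds that are proved by the first moment method. They note that some
properties of random graphs lie beyond that method, and leave these for future
work. None of these analyses identifies the distribution of the hypergraph as a
whole.

\paragraph{The Contribution}
We show that the generality of the first approach can be had in sublinear space
if the names of keys and cells are disregarded. The hypergraph has a giant
component once $(d-1)n/m$ exceeds $1$. Let this ratio be a constant below $1$,
which is the regime of all applications of $\mathcal Z$ to two-table schemes and
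to generalized cuckoo hashing in \cite{ADW16}. Then there is a hash class with
constant evaluation time and $O(n^\beta)$ words of space, $\beta<1$, under which
the \emph{isomorphism type} of $G(S,h)$ is within total variation distance
$n^{-K}$ of its fully random distribution (Theorem~\ref{thm:iso}). No condition
on the property or on its proof remains. If constant evaluation time is not
required, our description length is optimal up to a polylogarithmic factor. For
every constant ratio above $1$, on the other hand, $\Omega(n\log n)$ bits are
necessary.

Behind this is a general theorem that holds at every load
(Theorem~\ref{thm:main}). We call a statistic of the hash table $q$-\emph{local}
if, roughly, the effect of rehashing one key can be found with $q$ probes and
interferes with at most $q$ other such effects. Suppose the statistic has about
$H$ bits of entropy under full randomness. Then no hash class with fewer than
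$H$ bits can reproduce its distribution. We show that one class with
$(H+1)(q\log n)^{O(1)}$ bits does so for each such statistic. For cuckoo hashing
and linear probing, the histogram of insertion costs is thereby reproduced with
a polylogarithmic seed, or in constant time with $n^\delta$ space. High
independence alone cannot give the theorem, since $(n-1)$-wise independent hash
values can have a fixed sum.

The closest earlier result is the generator of Gopalan, Kane, and Meka
\cite{GKM15} for Fourier shapes. It fools sums $\sum_x\varphi_x(h(x))$ in which
the keys do not interact. Generators are also known for tests whose variables
interact in a pattern fixed in advance, such as read-once branching programs in
any order \cite{FK18} and read-$\Delta$ polynomials over $\mathbb F_2$
\cite{BIJ21}. In a hash table the hash values themselves decide which keys
interact, and any two keys may do so.

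Our results have two limitations. They concern a new class, and we do not claim
them for $\mathcal Z$ or for simple tabulation. Also, the constants are far too
large for practical use.

\paragraph{The General Idea}
A function from our class splits the keys into groups of geometrically
decreasing sizes, and hashes each group with its own $k$-wise independent
function. By Fourier inversion it suffices to approximate $\E F(h)$, with error
well below $2^{-H}$, where $F$ is a character of the statistic. We measure how
strongly $F$ reacts to rehashing a key by a total variance $\mu$. If $\mu$ is
small, every group can be replaced by a fully random one without changing $\E F$
noticeably. If $\mu$ is large, some group is large enough to drive $\E F$ to
zero and still small enough for $k$-wise independence to handle it. This
dichotomy is taken from \cite{GKM15}, and sampling at geometric rates goes back
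to Naor and Naor \cite{NN93}.

The difficulty is that $F$ is not a product over the keys. We recover a product
by finding many keys whose effects do not interfere. To use limited
independence, we write the change of $F$ under resampling as $e^{i\Lambda}$,
where $\Lambda$ adds up local angles along a reversible Markov process. We bound
$\Lambda$ by running the process forward and backward in time, a device due to
Lyons and Zheng \cite{LZ88} (see also \cite{NPSS06}).

\paragraph{Outline and Suggestions}
Section~\ref{sec:setup} defines the hash class and local statistics and states
the general theorem, which is proved in Section~\ref{sec:proof}. The later
sections use only its statement, so they can be read first.
Section~\ref{sec:components} treats connected components and proves the result
on isomorphism types. Section~\ref{sec:views} treats statistics of bounded
radius at arbitrary load.

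\section{Basic Setup and Groundwork}\label{sec:setup}

Throughout, $S\subseteq U$ is an ordered set of $n\ge2$ keys and $R$ is a finite
ordered range. Only the values on $S$ matter, so we view a hash function as an
element of $R^S$. Following \cite{ADW16}, $\Prs$ and $\E^*$ refer to a fully
random function. For a hash class and a function $\Phi$ on $R^S$, let
$\dist(\Phi)$ be the total variation distance between the distribution of
$\Phi(h)$ under the class and its distribution under full randomness. Statements
on time and space assume $|U|,|R|\le n^{O(1)}$ and words of $\Theta(\log n)$
bits. We write $\log$ for the binary logarithm.

\subsection{The Hash Class}

The class $\mathcal Z$, like its ancestor in \cite{DM90}, lets a hash value
$g(x)$ select a random shift from a table. We let it select a hash function, as
in the generator of Meka and Zuckerman \cite{MZ13}, and we make the selection
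nonuniform.

\begin{definition}\label{def:class}
Let $q\ge1$ and $k\ge2$ be integers. Put $Q=q+1$ and $J=\lceil\log n\rceil+1$,
and let $M$ be the least power of two with $M\ge2^{20}Q^2$. Choose the following
functions independently, each from a $k$-wise independent class:
\[
 g\colon U\to[M]\times\{0,1\}^{J-1},\qquad
 f_\gamma\colon U\to R\quad\text{for }\gamma\in[M]\times\{1,\dots,J\}.
\]
If $g(x)=(i,z)$, the \emph{group} of $x$ is $\gamma(x)=(i,j)$, where $j$ is the
position of the first $1$ in $z$, and $j=J$ if there is none. The class
$\LL^{q,k}$ consists of the functions
\[
 h(x)=f_{\gamma(x)}(x).
\]
\end{definition}

A key belongs to group $(i,j)$ with probability $p_j=2^{-j}/M$ for $j<J$, and
$p_J=p_{J-1}$. In particular, $p_j\le1/(2M)$ for all $j$, and $p_{J-1}\le1/n$.

\begin{lemma}\label{lem:impl}
Let $q,k\le n^{O(1)}$.
\begin{enumerate}
\item[(a)] A function from $\LL^{q,k}$ can be described with $O(q^2k\log^3n)$
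bits.
\item[(b)] For all constants $\delta,K>0$, it can be stored in $O(q^2kn^\delta)$
words and evaluated in constant time, after a randomized set-up that fails with
probability at most $n^{-K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $MJ+1=O(q^2\log n)$ component functions. For (a), factor the size of
the range into primes. For each prime factor $p$, counted with multiplicity,
take a random polynomial of degree less than $k$ over a field of characteristic
$p$ with between $|U|$ and $p|U|$ elements, and project its values onto
$\mathbb F_p$.

For (b) we use a result of Christiani, Pagh, and Thorup
\cite[Corollary~1 and the remark after it]{CPT15}. For constants $t$ and $t'$
and for $r,k\le u^{O(1)}$, they give a data structure with $O(ku^{1/t})$ words
and constant evaluation time which, with probability at least $1-u^{-t'}$ over
its set-up, represents a $k$-wise independent class from $[u]$ to $[r]$. Use one
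such structure for each component. The first $1$ in $z$ is found with a constant
number of lookups in a table of size $n^\delta$.
\end{proof}

We always add the failure probability of the set-up to $\dist(\Phi)$.

\subsection{Local Statistics and the Hash Class}

A \emph{move} is a pair $(x,b)\in S\times R$. Applying it to $h$ gives the
function $h^{x\to b}$ that maps $x$ to $b$ and agrees with $h$ elsewhere. The
\emph{mass} of a set of such pairs is its cardinality divided by $|R|$. We write
$\E_b$ for the average over $b\in R$.

A \emph{probe} is a set $A\subseteq S\times R$ of mass at most $1$. Its answer is
the pair $(y,h(y))\in A$ with the smallest key $y$, or \emph{nil} if there is no
such pair. For example, one probe reads $h(x)$. If $R=[m]^d$ and $n=O(m)$, the
pairs that involve a given cell have mass $n/m$. So the keys in a cell can be
listed with one probe per key and $O(1)$ further probes.

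A \emph{statistic} is a map $\Phi$ from $R^S$ to an abelian group, typically a
vector of counters. Its \emph{increments} are
$\Delta_{x,b}(h)=\Phi(h^{x\to b})-\Phi(h)$.

\begin{definition}[Locality]\label{def:local}
A statistic $\Phi$ is \textbf{$q$-local} if the following hold.
\begin{enumerate}
\item[(L1)] For every move $(x,b)$ there is a deterministic adaptive procedure
that finds $\Delta_{x,b}(h)$ with at most $q$ probes, for every $h$.
\item[(L2)] For every $h$ there is a relation ``$(y,c)$ \emph{disturbs}
$(x,b)$'' between moves with $y\ne x$ such that
\begin{enumerate}
\item[(a)] $\Delta_{x,b}(h')=\Delta_{x,b}(h)$ whenever $h'$ arises from $h$ by
applying moves to distinct keys other than $x$, none of which disturbs $(x,b)$;
\item[(b)] for each move, the moves that it disturbs have mass at most $q$, and
so do the moves that disturb it.
\end{enumerate}
\end{enumerate}
\end{definition}

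A local statistic may depend on the names and the order of the keys, and it need
not be efficiently computable. The following theorem is our central result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $H\ge0$,
$0<\eta<1$, and
\[
 k\ge C\,(q+\log n)\bigl(H+\log(qn/\eta)\bigr).
\]
Then for every $S$ of size $n$, every $q$-local statistic $\Phi$, and every set
$\TT$ of at most $2^H$ values, the class $\LL^{q,k}$ satisfies
\[
 \dist(\Phi)\le\Prs(\Phi\notin\TT)+\eta .
\]
\end{theorem}

The hypothesis on $\TT$ concerns only the fully random case, and the dependence
on $H$ cannot be improved. Let $H_\eta(\Phi)$ be the logarithm of the least size
of a set $\TT$ with $\Prs(\Phi\notin\TT)\le\eta$. A class with $2^B$ members
produces at most $2^B$ values of $\Phi$. Hence
\begin{equation}\label{eq:lower}
 \dist(\Phi)\le\eta\quad\text{requires}\quad B\ge H_\eta(\Phi).
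\end{equation}

The quantity of interest is often local only outside a rare event. This causes
no difficulty if the local statistic itself detects the event.

\begin{lemma}\label{lem:flag}
Suppose that $\Psi(h)$ is determined by $\Phi(h)$ whenever $\Phi(h)$ lies in a
set $\mathcal G$. Then $\dist(\Psi)\le\dist(\Phi)+\Prs(\Phi\notin\mathcal G)$.
\end{lemma}

\begin{proof}
Couple the two hash functions so that their values of $\Phi$ differ with
probability $\dist(\Phi)$. If these values agree and lie in $\mathcal G$, the
values of $\Psi$ agree.
\end{proof}

\subsection{Probes and Limited Independence}

We need that few probes cannot distinguish limited from full independence. The
proof is the usual inclusion--exclusion argument, as in \cite{EGLNV98}. We state
the fact for arbitrary finite random variables $\zeta_y$. Here a probe is a set
$A$ of pairs with $\sum_{(y,a)\in A}\Pr(\zeta_y=a)\le1$, answered as before.

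\begin{lemma}\label{lem:probes}
Suppose a procedure makes at most $r\le k/8$ probes to $k$-wise independent
variables $\zeta_y$ and outputs a number in $[-1,1]$. Its expected output
changes by at most $2^{-k}$ if the variables are replaced by independent ones
with the same marginals.
\end{lemma}

\begin{proof}
Each possible transcript is an event of the form ``$\zeta_y=a_y$ for $y\in I$,
and $\zeta_y\notin B_y$ for $y\notin I$'', where $|I|\le r$ and
$\sum_y\Pr(\zeta_y\in B_y)\le r$. Give it the weight
$\prod_{y\in I}\Pr(\zeta_y=a_y)$. The weights of all transcripts sum to at most
$2^r$. Indeed, at each probe the answers that enlarge $I$ contribute factors
with sum at most $1$, and at most one possible answer does not enlarge $I$.

Condition on the values on $I$. The other variables remain $s$-wise independent,
where $s=k-r$. In both models, the probability that none of them falls into its
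set $B_y$ lies between the inclusion--exclusion sums of orders $s-1$ and $s$.
These sums are the same in both models, and they differ by at most $r^s/s!$. So
the total error is at most $2^r(er/s)^s\le2^{k/8}(e/7)^{7k/8}\le2^{-k}$.
\end{proof}

\section{Proof of the Central Theorem}\label{sec:proof}

Fix a $q$-local statistic $\Phi$ and a character $\chi$ of its group, that is, a
homomorphism to the complex unit circle. Let $F(h)=\chi(\Phi(h))$. Our goal is
to bound $|\E F-\E^*F|$.

Define the angle $\theta(h,x,b)\in[-\pi,\pi]$ by
$e^{i\theta(h,x,b)}=F(h^{x\to b})/F(h)$. If this ratio is $-1$, take
$\theta=\pi$ for $b>h(x)$ and $\theta=-\pi$ for $b<h(x)$. With this convention,
undoing a move negates its angle. Let
\[
 w(h,x,b)=\frac{\theta(h,x,b)^2}{\pi^2}\in[0,1],\qquad
 V(h)=\sum_{x\in S}\E_b\,w(h,x,b),\qquad \mu=\E^*V\le n .
\]
Further, let $Z_h(y,c)$ be the sum of $w(h,x,b)/|R|$ over the moves $(x,b)$ that
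$(y,c)$ disturbs at $h$. By (L2b),
\begin{equation}\label{eq:Z}
 Z_h(y,c)\le q\qquad\text{and}\qquad\sum_{y\in S}\E_c\,Z_h(y,c)\le qV(h).
\end{equation}

\paragraph{Bounding the Fluctuations of $V$}
The first lemma is an instance of the entropy method for self-bounding
functions, see \cite{BLM13}.

\begin{lemma}\label{lem:conc}
For $|t|\le1/(4Q^2)$ we have $\E^*e^{tV}\le\exp\bigl(t\mu/(1-2Q^2t)\bigr)$.
\end{lemma}

\begin{proof}
Apply a move $(y,c)$ to $h$. By (L2a), the only terms of $V$ that can change are
those of $y$ and those of the disturbed moves. Hence
\[
 D_{y,c}:=\max\{0,\,V(h)-V(h^{y\to c})\}\le\E_b\,w(h,y,b)+Z_h(y,c).
\]
By \eqref{eq:Z} we get $D_{y,c}\le Q$ and $\sum_y\E_cD_{y,c}^2\le Q^2V(h)$.

For positive $X$ let $\Ent X=\E(X\ln X)-\E X\ln\E X$. Entropy is subadditive
over independent coordinates \cite{BLM13}, and Jensen's inequality gives
$\Ent X\le\operatorname{Cov}(X,\ln X)$. We apply the latter in each coordinate
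$y$, writing $V'=V(h^{y\to c})$ for uniform $c$:
\begin{align*}
 \Ent e^{tV}
 &\le\sum_y\E^*\E_c\bigl((tV-tV')(e^{tV}-e^{tV'})\,\mathbf 1_{V>V'}\bigr)\\
 &\le t^2e^{|t|Q}\,\E^*\Bigl(e^{tV}\sum_y\E_cD_{y,c}^2\Bigr)
 \le2Q^2t^2\,\E^*(Ve^{tV}).
\end{align*}
For $\psi(t)=\ln\E^*e^{tV}$ this reads $(\psi(t)/t)'\le2Q^2\psi'(t)$. Integrate
between $0$ and $t$, using $\psi(t)/t\to\mu$ as $t\to0$. For either sign of $t$
we obtain $(1-2Q^2t)\psi(t)\le t\mu$.
\end{proof}

\paragraph{Bounding the Correlation after Resampling}
We say that a triple $(\sigma_x,h(x),h'(x))$ has the \emph{$p$-resampling
distribution} if $\sigma_x$ is a bit with mean $p$, the value $h(x)$ is uniform
and independent of $\sigma_x$, and $h'(x)$ equals $h(x)$ if $\sigma_x=0$ and is a
fresh uniform value otherwise. For independent triples let
\[
 \rho(p)=\E^*\bigl(F(h')\overline{F(h)}\bigr).
\]

\begin{lemma}\label{lem:decay}
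If $p\le1/(2M)$, then $|\E^*F|^2\le\rho(p)\le8e^{-p\mu/48}$.
\end{lemma}

\begin{proof}
Call the move $(x,h'(x))$ \emph{selected} if $\sigma_x=1$. Given $\sigma$ and the
values of the keys with $\sigma_x=0$, the functions $h$ and $h'$ are independent
and identically distributed. So $\rho(p)$ is the mean square modulus of the
conditional expectation of $F(h)$, and $\rho(p)\ge|\E^*F|^2$.

Condition in addition on the unordered pairs $\{h(x),h'(x)\}$. Then $h$ is
uniform on a cube, which consists of the functions obtained from $h$ by applying
any subset of the selected moves. Let $\Theta$ be the average of $F$ over this
cube. By Jensen's inequality, $\rho(p)\le\E^*|\Theta|^2\le\E^*|\Theta|$.

Call a selected move \emph{free} if no other selected move disturbs it at $h$.
By (L2a), a free move multiplies $F$ by the same factor $e^{i\theta}$ wherever
on the cube it is applied. These factors split off from the average, and so
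\[
 |\Theta|\le\prod_{\text{free moves}}\cos(\theta/2)
 \le\prod_{\text{free moves}}(1-w).
\]
Now \emph{mark} each selected move $(x,b)$ independently with probability
$w(h,x,b)$. Then $\rho(p)$ is at most the probability that no marked move is
free.

To bound this probability, fix $h$ and write $V=V(h)$. The number $N$ of marked
moves is a sum of independent indicators with mean $pV$, so
$\Pr(N<pV/2)\le e^{-pV/8}$. Color the keys red or blue independently at random.
Let $Y$ be the number of marked moves of red keys that are disturbed by a
selected move of a blue key. If no marked move is free, then over the coloring
$Y$ has mean at least $N/4$. Since $Y\le N$, we then have $Y\ge N/8$ with
probability at least $1/7$. Therefore
\[
 \Pr(\text{no marked move is free})\le e^{-pV/8}+7\Pr(Y\ge pV/16).
\]
Let $Z$ be the sum of $Z_h(y,c)$ over the selected moves $(y,c)$ of blue keys.
Given the coloring and these moves, $Y$ is a sum of independent indicators with
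mean at most $pZ$. Given the coloring alone, $Z$ is by \eqref{eq:Z} a sum of
independent terms in $[0,q]$ with mean at most $pqV$. As $pq\le1/128$, we get
\[
 \E e^Y\le\E e^{2pZ}\le e^{4p^2qV}\le e^{pV/32}.
\]
By Markov's inequality, $\Pr(Y\ge pV/16)\le e^{-pV/32}$. Altogether
$\rho(p)\le8\,\E^*e^{-pV/32}$, and Lemma~\ref{lem:conc} with $t=-p/32$ finishes
the proof.
\end{proof}

\paragraph{Bounding the Error of Limited Independence}
Next we show that limited independence reproduces $\rho(p)$ as long as $p\mu$ is
not too large.

\begin{lemma}\label{lem:taylor}
There is an absolute constant $C_0$ such that the following holds. Let $L\ge1$,
$p\le1/(2M)$, $p\mu\le200L$, and $k\ge C_0L(q+\log n)$. If the triples
$(\sigma_x,h(x),h'(x))$, $x\in S$, are $k$-wise independent and have the
$p$-resampling distribution, then
\[
 \bigl|\E\bigl(F(h')\overline{F(h)}\bigr)-\rho(p)\bigr|\le e^{-2L}.
\]
\end{lemma}

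\begin{proof}
We connect $h$ to $h'$ by a random path. Let $\tau=-\ln(1-p)$, so that
$\tau\le2p\le1/M$. A \emph{trajectory} starts at a uniform value in $R$ and
takes a fresh uniform value whenever a Poisson clock of rate $1$ rings during
$[0,\tau]$. The indicator that the clock rings at all, the initial value, and
the final value together have the $p$-resampling distribution. Given the
triples, draw for each key $x$ independently a trajectory $\xi_x$ conditioned on
the triple of $x$. The trajectories are then $k$-wise independent. They are
independent if the triples are, and $\E^*$ refers to that case.

Let $h_s(x)=\xi_x(s)$, so that $h_0=h$ and $h_\tau=h'$. Almost surely no two
clocks ring together. Let $\Lambda_x$ be the sum of $\theta(h_{s-},x,h_s(x))$
over the times $s$ at which the clock of $x$ rings, and let
$\Lambda=\sum_x\Lambda_x$. The ratios telescope, so
\[
 F(h')\overline{F(h)}=e^{i\Lambda}.
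\]

\begin{claim}\label{claim:exp}
With $\kappa=\cosh4\pi<2^{18}$ we have $\E^*e^{2|\Lambda|}\le2e^{\kappa\tau\mu}$.
\end{claim}

\begin{proof}
For real $u$ let
\[
 I_u=\int_0^\tau\sum_x\E_b\bigl(e^{u\theta(h_s,x,b)}-1\bigr)\,ds .
\]
For independent trajectories, $(h_s)$ is a finite Markov jump process, and its
exponential martingale gives $\E^*e^{u\Lambda-I_u}=1$. The process is stationary
and its rates are symmetric, so reversing time preserves its distribution.
Reversal negates $\Lambda$ and preserves $I_{-u}$. Applying the identity to $-u$
and reversing time thus gives $\E^*e^{u\Lambda-I_{-u}}=1$.

Take $u=\pm4$ and $I=(I_4+I_{-4})/2$. By the Cauchy--Schwarz inequality,
$\E^*e^{u\Lambda-I}\le1$. In $I$ the terms that are odd in $\theta$ cancel.
Since $\cosh4\theta-1\le\kappa\theta^2/\pi^2$ for $|\theta|\le\pi$, we have
$I\le\kappa\int_0^\tau V(h_s)\,ds$. Using Cauchy--Schwarz again, and then
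Jensen's inequality and stationarity, we find
\[
 \E^*e^{u\Lambda/2}\le\bigl(\E^*e^{u\Lambda-I}\bigr)^{1/2}\bigl(\E^*e^{I}\bigr)^{1/2}
 \le\bigl(\E^*e^{\kappa\tau V}\bigr)^{1/2}\le e^{\kappa\tau\mu}.
\]
The last step is Lemma~\ref{lem:conc}, which applies because
$\kappa\tau\le2^{18}/M\le1/(4Q^2)$.
\end{proof}

\begin{claim}\label{claim:moments}
If $j\le t$ and $k\ge(8q+1)t$, then
$|\E\Lambda^j-\E^*\Lambda^j|\le2\,j!\,(\pi n)^j\,2^{t-k}$.
\end{claim}

\begin{proof}
Fix keys $x_1,\dots,x_j$, not necessarily distinct, and condition on their
trajectories. These have the same joint distribution in both models, and the
other trajectories remain $(k-t)$-wise independent. Let $N_x$ be the number of
rings of $x$. Then $\Lambda_{x_1}\cdots\Lambda_{x_j}$ is a sum of
$N_{x_1}\cdots N_{x_j}$ products of $j$ angles.

In each product, the angles belong to known moves at known times
$s_1,\dots,s_j$. For the other keys $y$ let
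$\zeta_y=(\xi_y(s_1),\dots,\xi_y(s_j))$. Each $\xi_y(s_i)$ is uniform, so a
probe to $h_{s_i-}$ can be answered by one probe to the variables $\zeta_y$. By
(L1), the product can be found with $jq$ such probes. By
Lemma~\ref{lem:probes}, its conditional expectations in the two models differ by
at most $\pi^j2^{t-k}$.

Finally, H\"older's inequality gives
$\E(N_{x_1}\cdots N_{x_j})\le\E N_x^j\le j!\,\E e^{N_x}\le2\,j!$. Summing over
the $n^j$ tuples of keys proves the claim.
\end{proof}

For even $t$, the Taylor polynomial of degree $t-1$ approximates $e^{i\Lambda}$
within $\Lambda^t/t!$. Moreover, $\Lambda^t/t!\le2^{-t}e^{2|\Lambda|}$ and
$\tau\mu\le400L$. The two claims give
\[
 |\E e^{i\Lambda}-\E^*e^{i\Lambda}|
 \le\sum_{j\le t}\frac{|\E\Lambda^j-\E^*\Lambda^j|}{j!}+\frac{2\,\E^*\Lambda^t}{t!}
 \le4(\pi n)^t2^{t-k}+2^{2-t}e^{400\kappa L}.
\]
Choose an even $t=\Theta(L)$ for which the second term is at most $e^{-2L}/2$.
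If $C_0$ is large enough, then $k\ge(8q+1)t$, and the first term is at most
$e^{-2L}/2$ as well.
\end{proof}

\paragraph{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\ln(2MJ\cdot2^H/\eta)$. If $C$ is large enough, then
$k\ge C_0L(q+\log n)$. We claim that
\begin{equation}\label{eq:char}
 |\E F-\E^*F|\le2MJe^{-L}.
\end{equation}

Consider a group $\gamma$ with probability $p$, where $p\mu\le200L$. We allow
some of the functions $f_{\gamma'}$ with $\gamma'\ne\gamma$ to have been replaced
by fully random ones. Let $\mathcal E$ consist of $g$ and all these
$f_{\gamma'}$. Let $F_0$ be the expectation of $F(h)$ given $\mathcal E$ when
$f_\gamma$ is drawn from its class, and let $F_1$ be the same when $f_\gamma$ is
fully random. For $a,a'\in\{0,1\}$ we have
\[
 \E\bigl(F_{a'}\overline{F_a}\bigr)=\E\bigl(F(h')\overline{F(h)}\bigr),
\]
where $h$ and $h'$ share $\mathcal E$ and use independent functions $f_\gamma$ of
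kinds $a$ and $a'$. Let $\sigma_x$ indicate $\gamma(x)=\gamma$. The triples
$(\sigma_x,h(x),h'(x))$ are then $k$-wise independent and have the
$p$-resampling distribution. By Lemma~\ref{lem:taylor},
\begin{equation}\label{eq:pair}
 \bigl|\E\bigl(F_{a'}\overline{F_a}\bigr)-\rho(p)\bigr|\le e^{-2L}
 \qquad\text{for }a,a'\in\{0,1\}.
\end{equation}

\emph{Case 1: $p_1\mu\le200L$.} Then \eqref{eq:pair} holds for every group.
Expanding the square gives $\E|F_0-F_1|^2\le4e^{-2L}$. So making $f_\gamma$
fully random changes $\E F$ by at most $2e^{-L}$. After doing this for the $MJ$
groups in turn, $h$ is fully random, and \eqref{eq:char} follows.

\emph{Case 2: $p_1\mu>200L$.} Since $p_{J-1}\mu\le1$, there is a $j$ with
$100L<p_j\mu\le200L$. Lemma~\ref{lem:decay} gives
$|\E^*F|^2\le\rho(p_j)\le8e^{-2L}$. By \eqref{eq:pair} for a group $(i,j)$, also
$|\E F|^2\le\E|F_0|^2\le9e^{-2L}$. Hence $|\E F-\E^*F|\le6e^{-L}$, which implies
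\eqref{eq:char}.

By Fourier inversion, $\Pr(\Phi=z)$ is the average of
$\overline{\chi(z)}\,\E\chi(\Phi)$ under the Haar probability measure on the
characters, and likewise for $\Prs$. So \eqref{eq:char} yields
$|\Pr(\Phi=z)-\Prs(\Phi=z)|\le2^{-H}\eta$ for every $z$. Consequently,
\[
 \dist(\Phi)=\sum_z\max\{0,\,\Prs(\Phi=z)-\Pr(\Phi=z)\}
 \le\Prs(\Phi\notin\TT)+\eta.\qedhere
\]
\end{proof}

\section{Applying the Framework to Connected Components}\label{sec:components}

From now on $R=[m]^d$, where $d$ is constant and $m=\Theta(n)$. Implied
constants may depend on $d$ and on the bounds for $n/m$. We identify a hash
value with its $d$ cells.

\subsection{Component Statistics Are Local}

\begin{lemma}\label{lem:components}
Let $s\ge1$, and let $\varphi$ be any map from labeled connected hypergraphs to
an abelian group. Let $\Phi(h)$ be the sum of $\varphi(P)$ over the components
$P$ of $G(S,h)$ with at most $s$ keys. Then $\Phi$ is $O(s^3)$-local.
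\end{lemma}

\begin{proof}
Fix $h$ and a move $(x,b)$. For a cell $v$ of $h(x)$ or $b$, let $P_v$ be the
component of $v$ in $G(S\setminus\{x\},h)$. The increment $\Delta_{x,b}(h)$ is
determined once we know $h(x)$ and, for each such $v$, either $P_v$ or the fact
that $P_v$ has more than $s$ keys. Truncated searches find this with $O(s^2)$
probes, which proves (L1).

For (L2), the point is to certify that components are large without using any
key too often. \emph{Link} two keys if they are consecutive in the sorted list
of the keys in some cell. Each key has at most $2d$ links, and the links connect
exactly the keys of each component of $G(S,h)$. We partition the keys into
\emph{clusters}, each connected by links. A component with at most $s$ keys is
one cluster. A larger component is cut into clusters with more than $s$ and at
most $O(s)$ keys. To do so, root a spanning tree of its links, repeatedly cut
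off a minimal subtree with more than $s$ keys, and add the remainder to an
adjacent piece.

Let $\cl(x)$ be the cluster of $x$. Let $W=W(x,b)$ be the union of $\cl(x)$, the
clusters linked to $\cl(x)$, and the clusters that contain the first key of a
cell of $b$. Then $|W|=O(s^2)$. We say that $(y,c)$ disturbs $(x,b)$ if
\begin{itemize}
\item $y\in W$, or
\item $c$ shares a cell with $b$, or
\item $c$ contains a cell that holds at most $s+1$ keys, one of them in $W$.
\end{itemize}
The moves that disturb $(x,b)$ have mass $O(s^2)$. Conversely, for a fixed key
$z$, the moves $(x,b)$ with $z\in W(x,b)$ have mass $O(s^2)$. Indeed, either $x$
is one of $O(s^2)$ keys, or $b$ contains one of the $O(s)$ cells of keys in
$\cl(z)$. For a given $(y,c)$, only $O(s)$ keys $z$ occur in the first and third
conditions, and the second condition contributes mass $O(1)$. This proves (L2b).

\begin{claim}
Let $v$ be a cell of $h(x)$ or $b$, and let $P$ be its component in
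$G(W\setminus\{x\},h)$. Then $P$ has more than $s$ keys, or $P=P_v$.
\end{claim}

\begin{proof}
Suppose neither holds. Then some cell $u$ of $P$ holds a key outside $W$. In
particular $v$ is not empty, so it holds a key of $W$. It follows that every
cell of $P$ holds a key of $W$. It also follows that the component of $v$ in
$G(S,h)$ is not a single cluster, so all its clusters have more than $s$ keys. A
key of $P$ outside $\cl(x)$ would bring its whole cluster into $P$, which is
impossible. Hence all keys of $W$ in the cell $u$ lie in $\cl(x)$.

The sorted list of $u$ thus contains a key in $\cl(x)$ and a key outside
$\cl(x)$, and therefore two such keys that are consecutive. The one outside
$\cl(x)$ belongs to a cluster linked to $\cl(x)$. So it lies in $W$, a
contradiction.
\end{proof}

Now apply moves that do not disturb $(x,b)$. No key of $W$ moves. So if $P$ has
more than $s$ keys, then $P_v$ still has more than $s$ keys. Otherwise $P=P_v$.
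In that case each cell of $P$ holds at most $s+1$ keys, all in $W$, and an empty
one belongs to $b$. No key enters or leaves these cells, and $P_v$ is unchanged.
This proves (L2a).
\end{proof}

\subsection{Simulation of Uniform Hashing up to Isomorphism}

Let $\Iso(h)$ be the isomorphism type of $G(S,h)$, where an isomorphism may
permute the keys and the cells within each table. A fully random $G(S,h)$ has
$\Theta(n\log n)$ bits of entropy. Below the giant component threshold, nearly
all of this entropy lies in the labels, and we will not have to pay for it.

\begin{theorem}\label{thm:iso}
Let $d\ge2$ and $\alpha>0$ be constants, and let $m=\lceil(d-1)n/\alpha\rceil$.
The following hold for every constant $K$ and all sufficiently large $n$.
\begin{enumerate}
\item[(a)] If $\alpha<1$, there is a hash class with constant evaluation time
and $O(n^\beta)$ words of space such that $\dist(\Iso)\le n^{-K}$ for every $S$
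of size $n$. Here $\beta<1$ depends only on $d$ and $\alpha$.
\item[(b)] If $\alpha<1$ and $0<\eta<1$, then $(H_\eta(\Iso)+1)\log^{O(1)}n$
bits suffice for $\dist(\Iso)\le\eta+n^{-K}$, and $H_\eta(\Iso)$ bits are
necessary for $\dist(\Iso)\le\eta$.
\item[(c)] If $\alpha>1$, there is a constant $c>0$ such that every class with
at most $2^{cn\log n}$ members has $\dist(\Iso)=1-o(1)$.
\end{enumerate}
\end{theorem}

It remains only to study the fully random hypergraph. A component is a
\emph{hypertree} if its incidence graph is a tree. The next lemma is standard,
and we include its short proof.

\begin{lemma}\label{lem:subcritical}
Let $\alpha<1$ and $t\le s=O(\log n)$, and let $h$ be fully random. There is a
constant $c_1=c_1(d,\alpha)>0$ such that the component of a given cell has more
than $t$ keys with probability $O(e^{-c_1t})$. It has at most $s$ keys and is
not a hypertree with probability $O(s^2/n)$.
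\end{lemma}

\begin{proof}
Explore the component one cell at a time. While at most $t$ keys have been
found, at most $1+(d-1)t$ cells are known. Given the history, each key not yet
found lies in the next cell independently with probability at most
$1/(m-dt-1)$. So the first probability is at most
\[
 \Pr\bigl(\operatorname{Bin}(n+(d-1)tn,\ 1/(m-dt-1))>t\bigr).
\]
The mean of this binomial variable is at most $(\alpha+o(1))(t+1)$, and a
Chernoff bound applies. For the second claim, some newly found key must have a
further cell that is already known. This has probability $O(s/m)$ for each of
the first $s$ keys.
\end{proof}

Choose $s=O(\log n)$ so that, under full randomness, a component with more than
$s$ keys exists with probability at most $n^{-K}/4$. Let $\Phi$ count the
components with at most $s$ keys by isomorphism type. By
Lemma~\ref{lem:components}, $\Phi$ is $O(\log^3n)$-local. If the counted
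components contain $n$ keys in total, then $\Phi$ determines $\Iso$. So
Lemma~\ref{lem:flag} gives
\begin{equation}\label{eq:iso}
 \dist(\Iso)\le\dist(\Phi)+n^{-K}/4 .
\end{equation}

\paragraph{Bounding the Entropy}

\begin{lemma}\label{lem:entropy}
Let $\alpha<1$. There are a constant $\beta_0=\beta_0(d,\alpha)<1$ and a set
$\TT$ with $\log|\TT|=O(n^{\beta_0}\log n)$ such that
$\Prs(\Phi\notin\TT)=n^{-\omega(1)}$.
\end{lemma}

\begin{proof}
A hypertree with $t$ keys is described by a rooted plane tree with $dt+1$ nodes
and the table of the root cell, because the children of a key can be ordered by
table. So there are at most $d\cdot4^{dt}$ types. Choose $t_0=\Theta(\log n)$,
with a constant depending only on $d$, such that there are at most $\sqrt n$
types of hypertrees with at most $t_0$ keys. We may assume $t_0\le s$.

Let $Y$ be the number of keys in components that have at most $s$ keys but are
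not of these types. By Lemma~\ref{lem:subcritical},
\[
 \E^*Y\le s\cdot dm\cdot O(e^{-c_1t_0}+s^2/n)=n^{1-\Omega(1)}.
\]
Changing one hash value changes $Y$ by $O(s)$. By the bounded differences
inequality \cite{BLM13}, $Y\le\E^*Y+n^{2/3}\le n^{\beta_0}$ with probability
$1-n^{-\omega(1)}$, for a suitable $\beta_0\in(2/3,1)$. In that case $\Phi$ is
described by $\sqrt n$ counters and one hypergraph with at most $n^{\beta_0}$
keys. This takes $O(n^{\beta_0}\log n)$ bits.
\end{proof}

\paragraph{Bounding the Probability of a Type above the Threshold}
For a hypergraph $G'$ with $e$ keys and $v$ cells, let $\ex(G')=(d-1)e-v$. A
connected hypergraph has $\ex\ge-1$.

\begin{lemma}\label{lem:excess}
If $\alpha>1$, there is a constant $c'>0$ such that a fully random $G(S,h)$ has
a subhypergraph $G'$ with $\ex(G')\ge c'n$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Set aside $\varepsilon n$ keys, where $\varepsilon>0$ is a constant with
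$(1-\varepsilon)\alpha>1$. In the hypergraph of the other keys, the neighborhood
of a cell converges in distribution to a Galton--Watson process with mean
offspring $(1-\varepsilon)\alpha$. Let $2a>0$ be its survival probability, and
fix a constant $t$. By the bounded differences inequality, with probability
$1-o(1)$ at least $am$ cells of every table lie in components with more than $t$
cells.

The union $G_0$ of these components has $\ex(G_0)\ge-dm/t$. Each key that was
set aside has all its cells in $G_0$ independently with probability at least
$a^d$, and adding it then raises $\ex$ by $d-1$. With probability $1-o(1)$ we
obtain $\ex\ge\varepsilon a^dn/2-dm/t$. Now choose $t$ large enough.
\end{proof}

\paragraph{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
For (a), apply Theorem~\ref{thm:main} to $\Phi$, with the set $\TT$ of
Lemma~\ref{lem:entropy} and with $\eta=n^{-K}/4$. We have $q=O(\log^3n)$ and
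$k=n^{\beta_0}\log^{O(1)}n$. Use Lemma~\ref{lem:impl}(b) with
$\delta=(1-\beta_0)/3$ and failure probability at most $n^{-K}/4$. The space is
$O(n^\beta)$ words for $\beta=(1+\beta_0)/2$, and \eqref{eq:iso} gives
$\dist(\Iso)\le n^{-K}$.

For (b), note that $\Phi$ is a function of $\Iso$, so
$H_\eta(\Phi)\le H_\eta(\Iso)$. Apply Theorem~\ref{thm:main} with this entropy
bound and additive error $n^{-K}/2$, followed by Lemma~\ref{lem:impl}(a) and
\eqref{eq:iso}. The lower bound is \eqref{eq:lower}.

For (c), a fully random $G(S,h)$ contains a copy of a fixed $G'$ with
probability at most
\[
 n^e\,m^v\,m^{-de}=(n/m)^e\,m^{-\ex(G')}\le2^{O(n)}m^{-\ex(G')}.
\]
So each isomorphism type that contains some $G'$ with $\ex(G')\ge c'n$ has
probability $2^{-\Omega(n\log n)}$. By Lemma~\ref{lem:excess}, all other types
together have probability $o(1)$. If $c$ is small enough, the at most
$2^{cn\log n}$ types that the class can produce therefore have total probability
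$o(1)$ under full randomness.
\end{proof}

\begin{remark}
For $\alpha<1$ we can also retain the relative order of the keys within each
component, and hence the whole course of the insertions into each component.
There are at most $t!$ times as many types with $t$ keys, so we take
$t_0=\Theta(\log n/\log\log n)$ in Lemma~\ref{lem:entropy}. The same proof, with
Lemma~\ref{lem:impl}(a), gives distance $n^{-K}$ with
$n\cdot2^{-\Omega(\log n/\log\log n)}=o(n)$ bits.
\end{remark}

\subsection{Cuckoo Hashing with a Stash}

Coarser statistics have far less entropy than the isomorphism type. Let $d=2$
and $m=\lceil(1+\varepsilon)n\rceil$ for a constant $\varepsilon>0$. Insert the
keys in a fixed order by the procedure of Pagh and Rodler \cite{PR04}. If an
insertion has not finished after a prescribed number $O(\log n)$ of evictions,
put the homeless key into a stash \cite{KMW09}. Let $\Psi$ consist of the size
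of the stash, the number of insertions with exactly $j$ evictions for each $j$,
and the number of components with exactly $i$ keys and $j$ cells for all $i,j$.

\begin{corollary}\label{cor:cuckoo}
For all constants $K,\delta>0$, we can achieve $\dist(\Psi)=O(n^{-K})$ with
$\log^{O(1)}n$ bits, or with $O(n^\delta)$ words and constant evaluation time.
\end{corollary}

\begin{proof}
An insertion stays within its component. So $\Psi$ is a sum over components. Let
$\Phi$ be the part of this sum that comes from components with at most $s$ keys,
where $s=O(\log n)$ is chosen as before. It is $O(\log^3n)$-local by
Lemma~\ref{lem:components}. It consists of $O(\log^2n)$ counters bounded by
$2m$, so we may take $H=O(\log^3n)$. Finally, $\Psi=\Phi$ whenever $\Phi$
accounts for all $n$ keys. Apply Theorem~\ref{thm:main} and
Lemmas~\ref{lem:impl} and~\ref{lem:flag}.
\end{proof}

For example, $\Psi$ determines whether some component has more keys than cells.
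So the expansion $1-c(\varepsilon)/m+O(1/m^2)$ of the success probability of
cuckoo hashing \cite{Kut06,DK12} holds for our class, with the same constant
$c(\varepsilon)$. Likewise, the probability that $G(S,h)$ is acyclic, which is
the success probability of the perfect hash function construction in
\cite{BPZ13}, is reproduced up to $O(n^{-K})$. The first moment method gives only
a lower bound on it \cite{ADW16}.

\section{Applying the Framework at Arbitrary Load}\label{sec:views}

Above the threshold the isomorphism type is out of reach, but statistics of
bounded radius are not. In this section $d\ge1$, and $n/m$ may be any constant.

\subsection{Statistics of Bounded Radius Are Local}

Fix integers $D,r\ge1$ and a graph $\Gamma$ on the cells with maximum degree at
most $D$. The graph describes the layout of the table and may have no edges. A
cell is \emph{heavy} if it holds more than $D$ keys. A \emph{step} leads from a
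cell that is not heavy to one of its neighbors in $\Gamma$, or to another cell
of one of its keys. The \emph{view} of a cell $v$ lists the cells reachable from
$v$ in at most $r$ steps. For each of them it gives its keys with their hash
values, or only the mark ``heavy''.

\begin{lemma}\label{lem:views}
For arbitrary maps $\varphi_v$ into an abelian group, the statistic
$\Phi(h)=\sum_v\varphi_v(\text{view of }v)$ is $(D+1)^{O(r)}$-local.
\end{lemma}

\begin{proof}
Fix $h$ and a move $(x,b)$. Call a cell \emph{open} if it holds at most $D+1$
keys under $h$, and \emph{closed} otherwise. A closed cell is heavy both before
and after the move. For the rest of the proof we allow steps from every open
cell. Steps between open cells can be reversed. Let $B=B(x,b)$ be the set of
cells reachable in at most $2r$ steps from the cells of $h(x)$ and $b$. Then
$|B|=(D+1)^{O(r)}$.

Suppose the move changes the view of $v$. Follow the two views outward from $v$
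until they first differ. This happens within $r$ steps, at an open cell of
$h(x)$ or $b$, and all cells before it are open. So $v$ is within $r$ steps of
that cell. Both views of $v$ therefore lie in $B$, since a step along $x$ after
the move ends in a cell of $b$. Hence $\Delta_{x,b}(h)$ is determined by $h(x)$,
the contents of the open cells of $B$, and the fact that the other cells of $B$
are closed. Exploring $B$ proves (L1).

For each closed cell $u\in B$, fix one way in which it is reached, and choose
$D+2$ \emph{guards} among its keys as follows. If $u$ is reached through a key
$z$, or if $u$ is a cell of $h(x)$ and $z=x$, take $z$ and its $D+1$ cyclic
successors in $u$. If $u$ is a cell of $b$ or is reached along $\Gamma$, take
its first $D+2$ keys. Say that $(y,c)$ disturbs $(x,b)$ if $y$ is a guard, or if
$h(y)$ or $c$ contains an open cell of $B$. Moves that do not disturb $(x,b)$
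leave the open cells of $B$ unchanged and the closed ones closed. This gives
(L2a), and the moves that disturb $(x,b)$ have mass $(D+1)^{O(r)}$.

Conversely, fix an open cell $u$. If $u\in B(x,b)$, then reversing the steps
shows that $h(x)$ or $b$ contains one of $(D+1)^{O(r)}$ open cells. Each open
cell accounts for moves of mass at most $D+1+n/m$. So the moves with
$u\in B(x,b)$ have mass $(D+1)^{O(r)}$. Finally, a key $y$ is a guard for
$(x,b)$ only if $x$ is one of $O(D)$ keys, or $b$ contains a cell of $y$, or
$B(x,b)$ contains one of $O(D)$ open cells, where these keys and cells depend
only on $y$ and $h$. This proves (L2b).
\end{proof}

\subsection{Parallel Peeling and Linear Probing}

Fix a constant $\ell\ge1$. In each round of \emph{parallel peeling}, every key
that has a cell with at most $\ell$ remaining keys is removed \cite{JMT14}. This
is the process behind peeling-based perfect hashing \cite{BPZ13} and behind the
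collision protocol for load balancing studied in \cite{ADW16}.

\begin{corollary}
Let $r=O(\log\log n)$, and let $\Psi$ list the number of keys removed in each of
the first $r$ rounds. For all constants $K,\delta>0$, we can achieve
$\dist(\Psi)=O(n^{-K})$ with $2^{O((\log\log n)^2)}$ bits, or with $O(n^\delta)$
words and constant evaluation time.
\end{corollary}

\begin{proof}
Let $D=\lceil\log n\rceil$, and let $\Gamma$ have no edges. If no cell is heavy,
the view of a cell determines which of its keys are removed in each of the first
$r$ rounds. Let $\Phi$ add up these counts over the cells of the first table
whose views contain no heavy cell, and let it count the heavy cells in a further
coordinate. Under full randomness, a heavy cell exists with probability at most
$dm(n/m)^D/D!=n^{-\omega(1)}$. We have $q=2^{O((\log\log n)^2)}$ by
Lemma~\ref{lem:views}, and $H=O(r\log n)$. Apply Theorem~\ref{thm:main} and
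Lemmas~\ref{lem:impl} and~\ref{lem:flag}.
\end{proof}

For \emph{linear probing}, let $d=1$ and $n\le(1-\varepsilon)m$ for a constant
$\varepsilon>0$, and insert the keys in a fixed order. Let $\Psi$ list, for each
$j$, the number of keys that end up $j$ positions after their hash value. It
determines the total construction cost, whose fully random distribution is
analyzed in \cite{FPV98}.

\begin{corollary}
For all constants $K,\delta>0$, we can achieve $\dist(\Psi)=O(n^{-K})$ with
$\log^{O(1)}n$ bits, or with $O(n^\delta)$ words and constant evaluation time.
\end{corollary}

\begin{proof}
Let $\Gamma$ join cells at cyclic distance at most $s$, and let $D=2s$ and
$r=1$. Call an interval of $s$ cells \emph{full} if at least $s$ keys hash into
it. The view of its first cell decides this. By a Chernoff bound, there is an
$s=O(\log n)$ such that under full randomness a full interval exists with
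probability at most $n^{-K}$.

If no interval is full, then no cell is heavy and every run of occupied
positions is shorter than $s$. The displacements of the keys that hash to $v$
are then found by inserting only the keys in the view of $v$. Let $\Phi$ count
the full intervals and, for each $j<s$, the keys whose displacement computed in
this way is $j$. Here views that contain a heavy cell contribute no
displacements. Then $q=\log^{O(1)}n$ and $H=O(\log^2n)$, and we conclude as
before.
\end{proof}

\section{Conclusion and Open Questions}

We have shown that the space needed to imitate a fully random hash function is
governed by the entropy of the quantity being observed, provided that quantity
is local. Below the giant component threshold this covers the entire unlabeled
hypergraph, so the method of proof used in the fully random case no longer
matters there.

Several questions remain. Does a simpler class, such as $\mathcal Z$ with large
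enough tables, also reproduce the isomorphism type? Our proof needs both high
independence and groups of many different sizes, and $\mathcal Z$ is not built
this way. Theorem~\ref{thm:iso}(b) identifies the optimal description length
with $H_\eta(\Iso)$ up to polylogarithmic factors, but we have not computed its
exponent as a function of the load, and we have not treated the critical case
$\alpha=1$. We also do not know whether condition (L2) can be dropped from
Theorem~\ref{thm:main}. Finally, some important quantities above the threshold,
such as the rank of the incidence matrix over $\mathbb F_2$, have little entropy
but are not covered by our notion of locality. It would be valuable to reproduce
their distributions with an explicit class of sublinear description length.

\end{document}
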